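\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cI}{\mathcal I}\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}
\newcommand{\fF}{\mathfrak F}\newcommand{\fm}{\mathfrak m}\newcommand{\bw}{\mathbf w}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\GG}{\mathbb G}
\renewcommand{\AA}{\mathbb A}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\inv}{inv}\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Principalization along flags and webs of foliations}
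\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, we principalize an ideal by a functorial sequence of weighted blow-ups whose centers are aligned with many foliations at once: an arbitrary flag of singular foliations, and finitely many foliations of codimension one, in arbitrary position, inside members of the flag. This extends the theorem of Abramovich, Belotto da Silva, Temkin and W{\l}odarczyk for one foliation. We deduce a simultaneous resolution of a tower of fibrations and a web of logarithmic forms. We also show that for two general foliations no such procedure can preserve the locus that is already resolved.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Principalization} turns an ideal on a manifold into a monomial ideal by blowing up. If the manifold carries a foliation, a careless choice of centers makes the foliation more singular. Belotto da Silva asked for a principalization that avoids this. He obtained it for foliations by curves \cite{Bel1}, and by local blow-ups in any rank \cite{Bel2}. Abramovich, Belotto da Silva, Temkin and W{\l}odarczyk solved the problem for one foliation of arbitrary rank, using weighted blow-ups \cite[Theorem 1.2.1]{ABTW}. Belotto da Silva and Spicer \cite{BS} have since shown that the same blow-ups preserve further classes of singularities, among them the locally free log canonical ones.

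Many geometric structures consist of several foliations. A tower of fibrations gives a flag, and a collection of pencils gives a web. Pairs of foliations on surfaces are treated in \cite{DL}, but we know of no simultaneous principalization in arbitrary dimension. The foliations cannot be handled one after another, because a center chosen for one of them damages the others. For instance, $V(y)\subset\AA^2$ is a good center for $\ker dy$ but not for $\ker d(y+x^2)$. In this paper we construct centers that serve a flag and a web at the same time.

\subsection{Principalization in the presence of several foliations}
Let $X$ be a connected smooth variety over a field $K$ of characteristic $0$, or a connected complex manifold, and let $E$ be a simple normal crossings divisor. Write $\cD_X^{\log}\subset\cD_X$ for the sheaves of logarithmic derivations and of all derivations. We recall the notions of \cite{ABTW} that we need.

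\smallskip\noindent\emph{Foliations.} A foliation is an involutive coherent subsheaf of $\cD_X$; it need not be saturated. It is \emph{logarithmically smooth} if it is a subbundle of $\cD^{\log}_X$. For \emph{$\cK$-monomial} foliations see \cite[\S7.2]{ABTW}.

\smallskip\noindent\emph{Centers.} A center is a filtration $J=(J^b)_{b\in\QQ}$ of $\cO_X$ which, near each point of its support $V(J)$, has the form
\[
J^b=\big(y^\alpha:\ \textstyle\sum\alpha_jw_j\ge b\big)
\]
for a partial coordinate system $y_j$ and rational \emph{weights} $w_j>0$. Away from $V(J)$ all $J^b$ are the unit ideal. The center is \emph{$\cI$-admissible} if $\cI\subset J^1$. Its weighted blow-up and the \emph{controlled transforms} of ideals and foliations are recalled in Section \ref{sec:blowup}.

\smallskip\noindent\emph{Aligned centers.} The center is \emph{$\cF$-aligned} if, in suitable formal coordinates adapted to $E$, its coordinates fall into two groups $x$ and $y$, and $\cF$ is generated by the $\partial_{x_i}$ together with derivations that are independent of $x$ and preserve the center defined by $y$ \cite[Definition 4.4.1]{ABTW}.

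\begin{definition}[Webbed flag]
A \emph{webbed flag} $\fF$ on $(X,E)$ consists of a flag of foliations
\[
\cF_1\subset\cF_2\subset\dots\subset\cF_r=\cD_X^{\log}
\]
and a \emph{web} of foliations $\cW_1,\dots,\cW_m$, such that each $\cW_j$ lies in some $\cF_{n(j)}$ with $\cF_{n(j)}/\cW_j$ invertible. All these foliations are the \emph{members} of $\fF$.
\end{definition}

For example, an arbitrary foliation $\cF\subset\cD_X^{\log}$ and any finite set of logarithmically smooth foliations of codimension one form a webbed flag. Nothing is assumed about their relative position.

\subsection{Main results: principalization and embedded resolution}

\begin{theorem}[Simultaneous principalization]\label{thm:main}
Let $\fF$ be a webbed flag on $(X,E)$ and $\cI\neq0$ a coherent ideal. Put $X_0=X$ in the algebraic case, and let $X_0\subset X$ be open and relatively compact in the analytic case. There is a finite sequence of weighted blow-ups
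\[
(X_0,\fF_0,E_0)\leftarrow(X_1,\fF_1,E_1)\leftarrow\dots\leftarrow(X',\fF',E'),
\]
where $\fF_{i+1}$ is a webbed flag formed by the controlled transforms of the members of $\fF_i$, with the following properties.
\begin{enumerate}
\item The ideal $\cI\cO_{X'}$ is locally principal and monomial in $E'$.
\item Each center is admissible for the controlled transform of $\cI$, and is aligned with every member of $\fF_i$.
\item Every member that is logarithmically smooth, $\cK$-monomial or locally free remains so.
\item The sequence is functorial for field extensions and for smooth morphisms, up to blow-ups with empty center. It is equivariant for the automorphisms and the logarithmic derivations that preserve $\cI$, $E$ and each member.
\item If a member $\cF$ lies in all the others and $\cI$ is $\cF$-invariant, then the centers are invariant under the transforms of $\cF$.
\item In the analytic case these modifications glue to a proper bimeromorphic modification of all of $X$.
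\end{enumerate}
\end{theorem}

For the flag $\cF\subset\cD_X^{\log}$ and the empty web, this is the weighted form of \cite[Theorem 1.2.1]{ABTW}. The proof also works with strict transforms of $\cI$, and with strict transforms of the foliations when the web is empty.

\begin{theorem}[Simultaneous embedded desingularization]\label{thm:embedded}
Let $X$ be algebraic and $Y\subsetneq X$ an integral closed subvariety.
\begin{enumerate}
\item There is a sequence of weighted blow-ups, with centers nowhere dense in the strict transforms of $Y$ and aligned with all members, after which the strict transform of $Y$ is smooth and aligned with all members.
\item If each $\cW_j$ with $n(j)>1$ contains $\cF_{n(j)-1}$, this sequence does not modify the points where $Y$ is already smooth and aligned with all members.
\end{enumerate}
\end{theorem}

\subsection{Resolution of towers and webs}
A single fibration has a toroidal model \cite{AK}, and a single Darboux integrable foliation has a logarithmically smooth model \cite[Theorem 1.3.7]{ABTW}. We obtain a simultaneous statement.

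\begin{theorem}[Simultaneous resolution]\label{thm:webs}
Let $X\dashrightarrow B_1\dashrightarrow\dots\dashrightarrow B_e$ be dominant rational maps of geometrically integral varieties, with $X$ smooth. Let $\eta_1,\dots,\eta_m$ be nonzero forms of the type $\sum\beta_i\,df_i/f_i$, with $\beta_i\in K$ and $f_i\in K(X)^\times$. There is a proper birational morphism $X'\to X$ from a smooth orbifold with a normal crossings divisor, on which the saturated logarithmic foliations defined by the maps $X\dashrightarrow B_k$ and by the forms $\eta_j$ are all logarithmically smooth.
\end{theorem}

\subsection{Arbitrary families}
The natural goal is Theorem \ref{thm:main} for an arbitrary finite family of foliations. We neither prove nor disprove it. We do show that the analogue of Theorem \ref{thm:embedded}(2), and hence of the resolution preserving the transverse locus in \cite[Theorem 1.4.2]{ABTW}, fails for two smooth foliations.

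\begin{proposition}[An obstruction]\label{prop:obstruction}
On $\AA^4$ with coordinates $u,y,z,v$ and $E=\emptyset$, consider
\[
\cF=\ker dy\cap\ker d(v+uy+u^3z),\qquad \cL=\cO\cdot(\partial_u+z\partial_y),\qquad Y=V(v).
\]
Then $Y$ is aligned with $\cF$ and $\cL$ where $u\ne0$. Nevertheless, in every sequence as in Theorem \ref{thm:embedded}(1) for these two foliations, some center contains the strict transform of the $u$-axis.
\end{proposition}

\subsection{Main methods of the proof}
We follow the scheme of \cite{ATW,McQ,Wlo,ABTW}: attach an invariant and a center to each point, and show on the blow-up cobordism that the invariant drops. Foliated maximal contact, coefficient ideals, the splitting of foliations and the treatment of ideals of infinite order come from \cite{ABTW}. We apply them to the members of the flag in turn. Three further ideas handle the web.

First, coordinates are extracted in order of decreasing weight. A form defining $\cW_j$ is ignored until it vanishes on the current maximal contact subvariety. From then on it is marked, much like an old exceptional divisor in \cite{Hir}. Integrability is what allows a marked form to be restricted to a maximal contact subvariety (Lemma \ref{lem:forms}).

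Second, $\cW_j$ must be taken into account already on the small members of the flag, before its final weight is known. We impose a weight that may be too large and record the excess in exceptional monomials. These monomials receive their weights last, so no earlier choice has to be revised.

Third, the center is the unique solution of a minimization problem. This replaces all gluing arguments.

\subsection{Conventions and structure of the paper}
The centers we construct are canonical and commute with \'etale morphisms. We therefore work on charts of orbifolds, assume $K$ algebraically closed, and consider closed points. We use the following facts from \cite[Theorems 1.5.15 and 7.1.3]{ABTW}.
\begin{enumerate}
\item[(F1)] Under an aligned weighted blow-up, the controlled transform of a logarithmically smooth (resp.\ $\cK$-monomial) foliation equals its strict transform, and is logarithmically smooth (resp.\ $\cK$-monomial).
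\item[(F2)] The restriction of a logarithmically smooth foliation to a smooth aligned center not contained in $E$ is logarithmically smooth.
\end{enumerate}
Section \ref{sec:local} collects local tools. Section \ref{sec:center} constructs the center and the invariant. Section \ref{sec:blowup} shows that the invariant drops, and Section \ref{sec:final} proves the statements above.

\section{Centers, splitting and integrable forms}\label{sec:local}

\subsection{Weights of derivations}
Fix a point $p$ with maximal ideal $\fm$. A \emph{formal center} is defined like a center, in $\widehat\cO_{X,p}$. When working with one we replace sheaves by their completed stalks. The \emph{trivial} center, with no coordinates, is allowed. The weight of a function $f$ is the supremum of the $b$ with $f\in J^b$. For a foliation $\cF$ and $a\ge0$ put
\[
\cF^{(a)}=\{\delta\in\cF:\ \delta J^b\subset J^{b-a}\text{ for all }b\}.
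\]
It suffices to test the condition on the coordinates of $J$, so $\cF^{(a)}$ is coherent and commutes with completion. We say that $J$ is \emph{$\cF$-invariant} if $\cF=\cF^{(0)}$.

The images of the $\cF^{(a)}$ filter the vector space $\cF/\fm\cF$. Let $\bw(J,\cF)$ be the multiset of positive jumps of this filtration. Let $h(J,\cF)$ be its largest element, or $0$ if it is empty. By Nakayama's lemma, $h(J,\cF)$ is the least $a$ with $\cF=\cF^{(a)}$. We compare multisets lexicographically, after listing them in decreasing order and padding with zeros. Adding the same multiset to both sides preserves a comparison.

\subsection{Splitting}
Let $\cG$ be a foliation. Suppose that $x_1,\dots,x_\tau\in\fm$ and $\partial_1,\dots,\partial_\tau\in\cG$ are \emph{dual}, meaning that $(\partial_ix_j)$ is the identity matrix. Put $H=V(x)$. For a foliation $\cF\supset\cG$, let $\cF_\parallel\subset\cF$ consist of the derivations killing all $x_i$, and let $\cF_H$ be its image in $\cD_H$.

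\begin{lemma}[Splitting, compare {\cite[Theorem 3.2.1]{ABTW}}]\label{lem:split}
Near $p$, the completion of $\cO_X$ along $H$ can be identified with $\cO_H[[x]]$ so that the following hold.
\begin{enumerate}
\item At every point of $H$ near $p$, every foliation $\cF\supset\cG$ satisfies
\[
\widehat\cF=\bigoplus\widehat\cO\,\partial_{x_i}\oplus\widehat\cF_H[[x]].
\]
In particular $\cF_H=\cF_\parallel/(x)\cF_\parallel$.
\item Let $J$ be a formal center with $x_i\in J^{w_i}$ and $\partial_i\in\cG^{(w_i)}$, where $w_i>0$. Then $J_H=J\widehat\cO_H$ is a formal center and $J=J_H*x$. Here $J_H*x$ denotes the center obtained by adding to the coordinates of $J_H$ the coordinates $x_i$, with weights $w_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction assume $\tau=1$. The ring homomorphism $\ell(f)=\sum(-x)^k\partial^kf/k!$ kills $x$, takes values in $\ker\partial$, and is the identity modulo $x$. This gives the identification, with $\partial=\partial_x$. A column $\nabla$ of generators of $\cF_\parallel$ satisfies $[\partial,\nabla]=A\nabla$ for some matrix $A$. If $M$ solves $\partial_xM=-MA$ with $M|_{x=0}=1$, the generators $M\nabla$ are independent of $x$. This proves (1).

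In (2), $\ell$ preserves each $J^b$, and $\partial^kJ^b\subset J^{b-kw}$. Taylor expansion gives $J^b=\prod_kx^kJ_H^{b-kw}$. To see that $J_H$ is a center, complete the coordinates of $J$ by coordinates of weight $0$. Since $1=\sum_j\partial(y_j)\,\partial x/\partial y_j$, for some $j$ both factors are units. The first forces $y_j$ to have weight at most $w$, and the second at least $w$. The substitution $y_j\mapsto x$ is then an automorphism mapping each $J^b$ into itself, hence onto itself. So $x$ may replace $y_j$.
\end{proof}

If $J_H$ is an actual center on $H$, then $J_H*x$ is an actual center near $p$: truncate the lifts of the coordinates of $J_H$ modulo a high power of $(x)$. For $J=J_H*x$, testing on coordinates gives
\begin{equation}\label{eq:filtration}
\cF^{(a)}=\Big\{\sum f_i\partial_{x_i}+\sum_\alpha x^\alpha\nabla_\alpha:\ f_i\in J^{w_i-a},\ \nabla_\alpha\in\cF_H^{(a+\sum\alpha_iw_i)}\Big\},
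\end{equation}
and hence
\begin{equation}\label{eq:additive}
\bw(J,\cF)=\{w_1,\dots,w_\tau\}\sqcup\bw(J_H,\cF_H).
\end{equation}

We say that $J$ \emph{splits} $\cF$ if there are $x_i\in J^{w_i}$ and $\partial_i\in\cF^{(w_i)}$, with $w_i>0$, such that $(\partial_ix_j)$ is invertible and $\cF=\sum\cO\partial_i+\cF^{(0)}$. By approximation, formal such elements can be replaced by regular ones.

\begin{lemma}[Criterion for alignment]\label{lem:criterion}
If $J$ splits $\cF$, the $x_i$ and $\partial_i$ can be chosen dual, and then
\begin{equation}\label{eq:splitF}
\cF^{(a)}=\bigoplus J^{w_i-a}\partial_i\oplus\cF_\parallel\qquad(a\ge0).
\end{equation}
If $\cF\subset\cD_X^{\log}$ and $J$ also splits $\cD^{\log}_X$, then $J$ is $\cF$-aligned.
\end{lemma}

\begin{proof}
Matrices with $(i,j)$ entry in $J^{w_j-w_i}$ form an $\cO$-algebra. By Cayley--Hamilton it contains the inverse of $(\partial_ix_j)$. Multiplying the $\partial_i$ by this inverse gives dual elements with the same weights. The multiset $\bw(J,\cF)$ has at most as many elements as there are $x_i$, so $J_H$ is $\cF_H$-invariant by \eqref{eq:additive}. Thus $\cF_\parallel\subset\cF^{(0)}$, which gives \eqref{eq:splitF}. Lemma \ref{lem:split} now provides the presentation required for alignment, convergent in the analytic case, except for the compatibility with $E$.

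For the latter, first take $\cF=\cD_X^{\log}$. Then $H$ is transverse to $E$, and the ideals $J_H^b$ are $\cD_H^{\log}$-invariant, hence monomial in the equations of $E$. So these equations can be taken as coordinates of $J_H$, and $J$ is adapted to $E$. For general $\cF$, the coordinate $y_j$ replaced in the proof of Lemma \ref{lem:split} is not an equation of $E$, because $\partial$ is logarithmic and $\partial y_j$ is a unit. So $J_H$ remains adapted to $E$.
\end{proof}

\subsection{Integrable forms}
A \emph{form} on $\cF$ is an $\cO$-linear map $\omega:\cF\to\cO$. It is \emph{integrable} if $d\omega=\theta\wedge\omega$ for some form $\theta$ on $\cF$, that is,
\begin{equation}\label{eq:integrable}
\delta\,\omega(\delta')-\delta'\omega(\delta)-\omega([\delta,\delta'])=\theta(\delta)\omega(\delta')-\theta(\delta')\omega(\delta).
\end{equation}
A surjective form with involutive kernel is integrable: take $\theta=-\iota_\delta d\omega$, where $\omega(\delta)=1$. Given $J$, we say that $\omega$ has \emph{weight $\ge\nu$} if $\omega(\cF^{(a)})\subset J^{\nu-a}$ for all $a\ge0$. We put
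\[
\mu(\omega)=\min\{a:\ \omega(\cF^{(a)})=\cO\},
\]
with $\mu(\omega)=\infty$ if $\omega(\cF)\subset\fm$. By Lemma \ref{lem:split}(1), an integrable form on $\cF\supset\cG$ restricts to an integrable form $\omega_H$ on $\cF_H$.

\begin{lemma}[Restriction of forms]\label{lem:forms}
Let $J=J_H*x$, with all $x_i$ of weight $w$, and let $\omega$ be integrable.
\begin{enumerate}
\item If all $\omega(\partial_{x_i})$ lie in $\fm$, then $\mu(\omega)=\mu(\omega_H)$. Otherwise $\mu(\omega)=\min(w,\mu(\omega_H))$.
\item The form $\omega$ has weight $\ge\nu$ if and only if $\omega_H$ has weight $\ge\nu$ and $\omega(\partial_{x_i})\in J^{\nu-w}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) and the necessity in (2) follow from \eqref{eq:filtration}. For sufficiency we must show that $f=\omega(\nabla)$ lies in $J^{\nu-a}$ when $\nabla\in\cF_H^{(a)}$. Suppose that $f$ has weight $b<\nu-a$. Since $f|_H\in J_H^{\nu-a}$, the terms of weight $b$ involve $x$. So some $\partial_{x_i}f$ has weight exactly $b-w$. Put $g=\omega(\partial_{x_i})$. By \eqref{eq:integrable},
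\[
\partial_{x_i}f=\nabla g+\theta(\partial_{x_i})f-\theta(\nabla)g .
\]
The right side has weight at least $\min(\nu-w-a,\,b)>b-w$, a contradiction.
\end{proof}

\section{Construction of the optimal center}\label{sec:center}

\subsection{Marked systems}
For an ideal $I$, let $\cG I$ be the ideal generated by $I$ and its $\cG$-derivatives, and put $\cG^\infty I=\bigcup_k\cG^kI$. The \emph{$\cG$-order} $\ord_qI$ is the least $k$ with $(\cG^kI)_q=\cO_q$, or $\infty$. It is upper semicontinuous. The following data are stable under our induction.

\begin{definition}[Marked system]
A \emph{marked system} $\Sigma$ near $p$ consists of:
\begin{enumerate}
\item[(a)] foliations $\cG=\cF_1\subset\dots\subset\cF_c=\cD_X$;
\item[(b)] finitely many \emph{marked ideals} $(I,b)$, with $b\in\QQ\cap(0,1]$;
\item[(c)] a \emph{ceiling} $\rho\in\QQ_{>0}\cup\{\infty\}$;
\item[(d)] finitely many \emph{strings}.
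\end{enumerate}
A string of length $n$, where $1\le n<c$, consists of integrable forms $\omega_k$ on $\cF_k$ for $1\le k\le n$, functions $m_0,\dots,m_{n-1}$ generating $\cF_{c-1}$-invariant ideals, and a number $\lambda_0\in\QQ\cap[0,1]$, such that
\[
\omega_{k+1}|_{\cF_k}=m_k\omega_k\qquad(1\le k<n).
\]
Its \emph{cap} $\kappa$ at a point is $\lambda_0$ if $m_0$ is a unit there, and $1$ otherwise. Each string is declared either \emph{tied}, with a rational \emph{mark} $\lambda$ satisfying $\rho\le\lambda\le1$, or \emph{loose}. For a loose string we require the open condition
\begin{equation}\label{eq:loose}
\omega_1(\cG)=\cO\quad\text{or}\quad\kappa<\rho .
\end{equation}
\end{definition}

The \emph{stops} of $\Sigma$ are the positive numbers below $\rho$ among $1$ and the $\lambda_0$ of the strings. Let $w(q)$ be the maximum of $0$, the stops, and the numbers
\[
\frac{b}{\ord_qI}\quad\text{for marked ideals},\qquad
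\frac{\lambda}{1+\ord_q\omega_1(\cG)}\quad\text{for tied strings}.
\]
The \emph{support} $S(\Sigma)=\{q:w(q)<\rho\}$ is closed. At its points $w(q)\le1$, and the marked ideals and the ideals $\omega_1(\cG)$ of tied strings vanish. Assume $p\in S(\Sigma)$ and write $w=w(p)$.

Given a formal center $J$ at $p$, we attach numbers $\lambda_1,\dots,\lambda_n$ to each string. For a tied string, $\lambda_1=\lambda$. In all other cases
\[
\lambda_k=\min(\mu(\omega_k),\kappa_k),\qquad
\kappa_k=\begin{cases}\lambda_{k-1}&\text{if $m_{k-1}$ is a unit,}\\ 1&\text{otherwise.}\end{cases}
\]

\begin{definition}[Compatible and optimal centers]
The center $J$ is \emph{compatible} with $\Sigma$ if:
\begin{enumerate}
\item[(C1)] $I\subset J^b$ for each marked ideal $(I,b)$;
\item[(C2)] each $\omega_k$ has weight $\ge\lambda_k$;
\item[(C3)] $m_{k-1}\in J^{\lambda_k-\lambda_{k-1}}$ for each $k$, except that $k=1$ is omitted for tied strings.
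\end{enumerate}
A compatible formal center is \emph{optimal} if it minimizes, in the lexicographic order,
\[
\bw(J)=\big(\bw(J,\cF_1),\dots,\bw(J,\cF_c)\big).
\]
\end{definition}

These notions do not change if the $\omega_k$ and $m_k$ are multiplied by units.

\subsection{Case I: $w>0$}\label{ssec:I}
Let $R$ consist of the marked ideals of $\Sigma$ and the pairs $(\omega_1(\cG),\lambda-w)$ for tied strings. Put
\[
C=\{(\cG^kI,\,b-kw):\ (I,b)\in R,\ 0\le k<b/w\}.
\]
Every $(I,b)\in C$ has $\ord_pI\ge b/w$. Let $P\subset\fm$ be the sum of the ideals of $C$ with mark $w$. Let $\tau$ be the rank of the pairing $\cG\times P\to K$, $(\delta,f)\mapsto\delta f(p)$. If $w$ is not a stop, some $(I,b)\in R$ has order exactly $b/w$, so $\tau>0$.

Choose dual elements $x_1,\dots,x_\tau\in P$ and $\partial_1,\dots,\partial_\tau\in\cG$, and put $H=V(x)$. The system $\Sigma_H$ has flag $\cF_{k,H}$, marked ideals $C|_H$, ceiling $w$ and the restricted strings, with one change. A loose string \emph{becomes tied}, with mark $w$, if
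\begin{equation}\label{eq:tie}
\omega_{1,H}(\cG_H)\subset\fm\quad\text{and}\quad\kappa\ge w .
\end{equation}
If this happens and $w>\lambda_0$, we also add the marked ideal $(m_0|_H,\,w-\lambda_0)$. Let $\epsilon$ be the number of strings that become tied. The remaining loose strings satisfy \eqref{eq:loose}.

We claim that $p\in S(\Sigma_H)$. Suppose that $I|_H$ has $\cG_H$-order $k\le b/w$ for some $(I,b)\in C$. Then $k=b/w$ and $\cG^{k-1}I\subset P$. So an element of $P$ has a unit derivative along $\cG_\parallel$, contradicting the definition of $\tau$. This deals with the ideals in $C|_H$, and with the old tied strings, since $\omega_{1,H}(\cG_H)\subset\omega_1(\cG)|_H$. A newly tied string contributes at most $w/2$. An added ideal $(m_0|_H)$ is proper and invariant, so it has infinite order. The claim follows.

\begin{lemma}[Passage to maximal contact]\label{lem:I}
Let $J_H$ be a formal center with $h(J_H,\cG_H)<w$, and let $J=J_H*x$, with all $x_i$ of weight $w$.
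\begin{enumerate}
\item The numbers $\lambda_k$ are the same for $(\Sigma,J)$ and $(\Sigma_H,J_H)$. A loose string has $\lambda_1=w$ if it becomes tied, and $\lambda_1<w$ otherwise.
\item The center $J$ is compatible with $\Sigma$ if and only if $J_H$ is compatible with $\Sigma_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use Lemma \ref{lem:forms}(1). If a string remains loose, then $\mu(\omega_{1,H})<w$ or $\kappa<w$. So the two values of $\lambda_1$ agree and are less than $w$. If it becomes tied, then $\mu(\omega_1)$ is $w$ or $\infty$. In the second case \eqref{eq:loose} shows that $\kappa$ is a stop, so $\kappa=w$. In both cases $\lambda_1=w$.

For $k\ge2$ we have
\begin{equation}\label{eq:product}
\omega_k(\partial_{x_i})=m_{k-1}\cdots m_1\,\omega_1(\partial_{x_i}).
\end{equation}
If none of these is a unit, then $\mu(\omega_k)=\mu(\omega_{k,H})$. Otherwise the string is loose and $m_1,\dots,m_{k-1}$ are units, so $\kappa_k\le\lambda_1\le w$. Either way $\lambda_k$ is unchanged.

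(2) Each ideal $(m_k)$ is invariant under the $\partial_{x_i}$, so $m_k$ is a unit times $m_k|_H$. Hence (C3) for $J$ is equivalent to (C3) for $J_H$ together with (C1) for the added ideals.

Suppose that $J$ is compatible. Since $\cG=\cG^{(w)}$, we get $I\subset J^b$ for all $(I,b)\in R$, and then for all $(I,b)\in C$. Thus (C1) holds for $J_H$. So does (C2), by Lemma \ref{lem:forms}(2).

Conversely, suppose that $J_H$ is compatible. For $(I,b)\in R$ and $f\in I$, the coefficient of $x^\alpha$ in $f$ lies in $(\cG^{|\alpha|}I)|_H\subset J_H^{b-|\alpha|w}$. Thus $I\subset J^b$. This gives (C1), and also $\omega_1(\partial_{x_i})\in J^{\lambda_1-w}$ for tied strings. For loose strings this inclusion is trivial, as $\lambda_1\le w$. By \eqref{eq:product} and (C3), $\omega_k(\partial_{x_i})\in J^{\lambda_k-w}$ for all $k$. Lemma \ref{lem:forms}(2) now gives (C2).
\end{proof}

\subsection{Case II: $w=0$}\label{ssec:II}
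There are no stops, and all orders in the definition of $w$ are infinite. If $c=1$, there are no strings and all marked ideals are zero; the construction ends.

If $c\ge2$, define a system $\Sigma^\flat$ with flag $\cF_2\subset\dots\subset\cF_c$ and ceiling $\infty$. Its marked ideals are the $(\cG^\infty I,b)$, together with $(\cG^\infty\omega_1(\cG),\lambda)$ for each tied string. Strings of length one are deleted. The other strings lose $\omega_1$ and $m_0$, have their indices lowered by one, and are declared loose. The new $\lambda_0$ is $\lambda$ for a string that was tied, and $0$ for one that was loose. Clearly $p\in S(\Sigma^\flat)$.

\begin{lemma}[Passage to the next foliation]\label{lem:II}
A $\cG$-invariant formal center is compatible with $\Sigma$ if and only if it is compatible with $\Sigma^\flat$. Up to the shift of indices, the numbers $\lambda_k$ agree.
\end{lemma}

\begin{proof}
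By \eqref{eq:loose}, a loose string has $\mu(\omega_1)=0$ or $\kappa=0$. So $\lambda_1=0$, and its conditions for $k=1$ are empty. For a tied string, (C2) for $k=1$ says $\omega_1(\cG)\subset J^\lambda$. Finally, $I\subset J^b$ is equivalent to $\cG^\infty I\subset J^b$.
\end{proof}

\subsection{Existence and uniqueness}
Case I lowers the dimension or, if $\tau=0$, the number of stops. Case II lowers $c$. So the steps terminate, and we can argue by induction on the triple ($c$, $\dim X$, number of stops).

\begin{theorem}[The optimal center]\label{thm:optimal}
The system $\Sigma$ has a unique optimal center $J=J(\Sigma)$ at $p$. It equals $J(\Sigma_H)*x$ in Case I. In Case II it equals $J(\Sigma^\flat)$ if $c\ge2$, and is trivial if $c=1$. It is defined on a neighborhood of $p$, has weights at most $1$, splits every $\cF_k$, and satisfies $h(J,\cG)\le w$.
\end{theorem}

The proof uses a test for infinitesimal symmetry. Let $\widetilde\Sigma$ be the system at $(p,0)\in X\times\AA^1_z$ obtained by extending scalars in all the data, except that the last foliation is $\cD_{X\times\AA^1}$. Let $\delta$ be a derivation with $[\delta,\cF_k]\subset\cF_k$ for all $k$. The automorphism $\Phi=\exp(z\delta)$ of $\widehat\cO_{X,p}[[z]]$ preserves the flag of $\widetilde\Sigma$.

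\begin{lemma}[Symmetries]\label{lem:sym}
Assume Theorem \ref{thm:optimal} for flags of the length occurring in $\Sigma$. If every center compatible with $\widetilde\Sigma$ is compatible with $\Phi\widetilde\Sigma$, then $\delta$ preserves $J(\Sigma)$.
\end{lemma}

\begin{proof}
The steps for $\widetilde\Sigma$ can be performed with the same choices as those for $\Sigma$. So its optimal center is $J[[z]]$. The center $\Phi^{-1}(J[[z]])$ is compatible and has the same $\bw$, hence equals $J[[z]]$. Taking coefficients of $z$ gives $\delta J^b\subset J^b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
\emph{Case I.} By induction, $J_H=J(\Sigma_H)$ has $h(J_H,\cG_H)<w$. So $J=J_H*x$ is compatible by Lemma \ref{lem:I}. Let $J'$ be compatible with $\bw(J')\le\bw(J)$. Then $h(J',\cG)\le w$, and as in the proof of Lemma \ref{lem:I}(2) we get $P\subset J'^w$. Lemma \ref{lem:split} gives $J'=J'_H*x$, and \eqref{eq:additive} gives $\bw(J'_H)\le\bw(J_H)$. In particular $h(J'_H,\cG_H)<w$, so $J'_H$ is compatible with $\Sigma_H$. Thus $J'_H=J_H$ and $J'=J$. The other assertions pass from $J_H$ to $J$ by Lemma \ref{lem:split}.

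\smallskip
\emph{Case II.} If $c=1$, the trivial center is compatible and is the only $\cD_X$-invariant one. Let $c\ge2$ and $J=J(\Sigma^\flat)$. It suffices to show that $J$ is $\cG$-invariant. Indeed, any $J'$ with $\bw(J')\le\bw(J)$ is then $\cG$-invariant too, and Lemma \ref{lem:II} concludes.

Fix $\delta\in\cG$. We apply Lemma \ref{lem:sym} to $\Sigma^\flat$, keeping the indices of $\Sigma$. The derivation $\delta$ normalizes the flag and preserves the marked ideals of $\Sigma^\flat$ and the ideals $(m_k)$. It remains to examine the forms.

For a given string, put $Q_1=\cG^\infty\omega_1(\cG)$ if it is tied in $\Sigma$, and $Q_1=\cO$ otherwise. Put $Q_k=m_{k-1}Q_{k-1}$. The ideal $Q_k$ is $\delta$-invariant and contains $\omega_k(\delta)$. For $k\ge2$, let $N_k$ be the module of forms on $\cF_k$ generated by all $df$ and $f\alpha$, where $f\in Q_k$ and $\alpha$ is any form. It is stable under the Lie derivative $L_\delta$. By integrability,
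\[
L_\delta\omega_k=\theta(\delta)\omega_k-\omega_k(\delta)\theta+d(\omega_k(\delta))\in\cO\omega_k+N_k .
\]
Hence, up to a unit, $\Phi\omega_k=\omega_k+\eta_k$ with $\eta_k\in N_k[[z]]$.

Let $J'$ be compatible with $\widetilde{\Sigma^\flat}$. By (C1) and (C3), $Q_k\subset J'^{\lambda_k}$ for all $k\ge1$. So $\eta_k$ has weight $\ge\lambda_k$. Moreover, adding $\eta_k$ does not change $\min(\mu(\omega_k),\kappa_k)$:
\begin{itemize}
\item If $m_{k-1}$ is a unit, then $Q_k=Q_{k-1}$, so $\eta_k$ has weight $\ge\lambda_{k-1}=\kappa_k$. It therefore maps $\cF_k^{(a)}$ into $\fm$ for $a<\kappa_k$.
\item Otherwise $Q_k$ lies in the proper $\cF_k$-invariant ideal $(m_{k-1})$, so $\eta_k$ maps all of $\cF_k$ into $\fm$.
\end{itemize}
Thus $J'$ is compatible with the transformed system, with the same $\lambda_k$. By Lemma \ref{lem:sym}, $\delta$ preserves $J$.
\end{proof}

\subsection{The invariant}
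Define a finite sequence by
\[
\inv_p(\Sigma)=\begin{cases}
(1/w,\,-\tau,\,\epsilon,\ \inv_p(\Sigma_H))&\text{in Case I},\\
(\infty,\ \inv_p(\Sigma^\flat))&\text{in Case II, }c\ge2,\\
(\infty)&\text{in Case II, }c=1 .
\end{cases}
\]
Outside $S(\Sigma)$ put $\inv=(0)$. These sequences are ordered lexicographically.

The invariant does not depend on the choices. Indeed, $w$ is the maximum of $h(J,\cG)$ and the stops, and $\tau$ is the multiplicity of $w$ in $\bw(J,\cG)$. The strings that become tied are the loose ones with $\lambda_1=w$. By \eqref{eq:additive} and Lemmas \ref{lem:I} and \ref{lem:II}, every later step is likewise determined by $\bw(J)$ and the numbers $\lambda_k$.

\begin{proposition}[Semicontinuity]\label{prop:usc}
For $q$ near $p$ we have $\inv_q(\Sigma)\le\inv_p(\Sigma)$, with equality if and only if $q\in V(J)$. In that case $J$ is optimal at $q$, with the same numbers $\lambda_k$.
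\end{proposition}

\begin{proof}
We show by induction that equality holds exactly on $V(J)$, and that the same steps can then be used at $q$.

\emph{Case I.} Let $q\in S(\Sigma)$ be near $p$. Then $w(q)\ge w$. If equality holds, $C$ and $P$ are the same at $q$, so $q\in H$ and $\tau(q)\ge\tau$. If equality holds again, the same $x_i,\partial_i$ can be used at $q$. Condition \eqref{eq:tie} is closed, so a string that becomes tied at $q$ does so at $p$, and $\epsilon(q)\le\epsilon$. If equality holds once more, the step at $q$ produces $\Sigma_H$, and induction applies.

Conversely, let $q\in V(J)=V(J_H)$. By induction $q\in S(\Sigma_H)$. The ideals of $C$ then vanish at $q$, so $w(q)=w$. The ideal $P|_H$ has $\cG_H$-order greater than $1$ at $q$, so $\tau(q)=\tau$. For a string that becomes tied at $p$, the ideal $\omega_{1,H}(\cG_H)$ vanishes at $q$, and so does $m_0$ if $w>\lambda_0$. So the string becomes tied at $q$, and the step is the same.

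\emph{Case II.} The first entry at $q$ is at most $\infty$. For $c\ge2$ it equals $\infty$ exactly on $S(\Sigma^\flat)$, where the step is the same. For $c=1$ the invariant is constant near $p$.
\end{proof}

\begin{proposition}[Functoriality and well-ordering]\label{prop:wo}
The invariant and the optimal center commute with smooth pullback and with field extension. Fix $\dim X$, $c$ and the number of strings, and consider systems with all strings loose and with all marks and all $\lambda_0$ equal to $1$. Their invariants form a well-ordered set.
\end{proposition}

\begin{proof}
Under a smooth morphism, a foliation is pulled back to the foliation generated by its lifts and the relative derivations, and forms vanish on the latter. The operations $\cG I$, the rank $\tau$, restriction to $H$ and condition \eqref{eq:tie} commute with such pullbacks and with field extensions. So the same choices can be used. The neighborhoods in Proposition \ref{prop:usc} are defined over $K$, so that proposition also accounts for the new points of a field extension.

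The length of the invariant is bounded in terms of the fixed numbers. All marks and stops at a given step lie in the cyclic group generated by $1$ and the earlier values of $w$, and are at most $1$. So, given an initial segment, there are finitely many possible marks $b$. The next value of $1/w$ then lies in a finite union of sets $b^{-1}\mathbb N\cup\{\infty\}$, while $\tau$ and $\epsilon$ are bounded. Hence every nonincreasing sequence of invariants stabilizes, one entry at a time.
\end{proof}

\section{The blown up space}\label{sec:blowup}

\subsection{The center of a webbed flag}\label{ssec:global}
Let $\fF$ be a webbed flag and $\cI$ an ideal. For each $\cW\subset\cF_n$ in the web, put $L=\cF_n/\cW$. We carry along divisors
\[
D_1\ge D_2\ge\dots\ge D_n=0
\]
supported on $E$, such that $\cF_k$ maps into $L(-D_k)$. At the start they are all zero.

Locally, trivializing $L(-D_k)$ gives forms $\omega_k$ on $\cF_k$ with $\omega_{k+1}|_{\cF_k}=m_k\omega_k$, where $m_k$ is an equation of $D_k-D_{k+1}$. The form $\omega_n$ is surjective with kernel $\cW$, so it is integrable. The other $\omega_k$ are integrable because they are restrictions of $\omega_n$ divided by monomials. With $m_0=0$ and $\lambda_0=1$ this is a string, which we declare loose. Let $\Sigma$ consist of these strings, the flag $\cF_1\subset\dots\subset\cF_r\subset\cD_X$, the marked ideal $(\cI,1)$ and the ceiling $\infty$. Its support is $V(\cI)$.

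Suppose that $V(\cI)\neq\emptyset$ and that the invariant attains a maximum. By Proposition \ref{prop:usc}, the optimal centers along the maximum locus glue to an $\cI$-admissible center $J$. The numbers $\lambda_k$ are locally constant on $V(J)$.

\begin{lemma}[Simultaneous alignment]\label{lem:aligned}
The center $J$ is aligned with every member of $\fF$. For each $\cW\subset\cF_n$ in the web we have $\lambda_n=\mu(\omega_n)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:optimal} and Lemma \ref{lem:criterion}, it remains to show that $J$ splits $\cW$. If $m_{k-1}$ is a unit, then $\mu(\omega_k)\le\mu(\omega_{k-1})$. By induction, $\lambda_k=\min(\mu(\omega_k),1)$ for all $k$. The form $\omega=\omega_n$ is surjective and the weights are at most $1$. So $\lambda_n=\mu(\omega)=:\mu$, and $\omega$ has weight $\ge\mu$.

Write $\cF=\cF_n$ as in \eqref{eq:splitF}. There is $\delta_0\in\cF^{(\mu)}$ with $\omega(\delta_0)$ a unit, such that either $\delta_0\in\cF_\parallel$ or $\delta_0=\partial_{i_0}$ for some $i_0$. The projection
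\begin{equation}\label{eq:projection}
\pi:\cF\to\cW,\qquad\pi(\delta)=\delta-\frac{\omega(\delta)}{\omega(\delta_0)}\,\delta_0 ,
\end{equation}
maps $\cF^{(a)}$ onto $\cW^{(a)}$, because $\omega(\cF^{(a)})\subset J^{\mu-a}$. So $\cW$ is generated by $\pi(\cF_\parallel)\subset\cW^{(0)}$ and the $\pi(\partial_i)\in\cW^{(w_i)}$, omitting $i_0$ in the second case. These $\pi(\partial_i)$ are dual to the corresponding $x_i$.
\end{proof}

\subsection{Transforms}\label{ssec:transforms}
Let $N$ be the least common denominator of the weights of $J$. Every value of $w$ in the construction is $0$, $1$ or a weight, so all marks, stops and numbers $\lambda_k$ lie in $\frac1N\ZZ$. Following \cite{Wlo,ABTW}, form the \emph{cobordism}
\[
B=\Spec_X\bigoplus_{b\in\frac1N\ZZ}J^bt^b,\qquad s=t^{-1/N}.
\]
It is smooth and carries an action of $\GG_m$, with Euler field $\xi=t\partial_t$. Its \emph{vertex} is cut out by the functions $y'_j=t^{w_j}y_j$, where the $y_j$ are the coordinates of $J$. The complement of the vertex is $B_+$, and the weighted blow-up is $X'=[B_+/\GG_m]$. The new boundary consists of the preimage of $E$ and the divisor $s=0$.

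The controlled transform of $\cI$ is $\cI^*=t\cI\cO_B$. For a foliation $\cF$, let $\cF_B$ be generated by the derivations $t^{-a}\delta$ with $\delta\in\cF^{(a)}$ and $a\in\frac1N\ZZ_{\ge0}$. If $\cF$ is a member of $\fF$, then \eqref{eq:splitF} gives
\begin{equation}\label{eq:controlled}
\cF_B=\bigoplus\cO_B\,t^{-w_i}\partial_i\oplus\cO_B\cF_\parallel .
\end{equation}
This is the controlled transform, in the form given in \cite[Proposition 6.5.1]{ABTW}. The foliation $\cF^*=\cF_B\oplus\cO_B\xi$ restricts on $B_+$ to the smooth pullback of the controlled transform on $X'$. Inclusions are preserved, and $(\cD_X^{\log})^*=\cD_B^{\log}$.

For a string, put
\begin{equation}\label{eq:stringtransform}
\omega_k^*=t^{\lambda_k}\omega_k\ \text{ on }\cF_{k,B},\qquad m_{k-1}^*=t^{\lambda_k-\lambda_{k-1}}m_{k-1},
\end{equation}
and set $\omega_k^*(\xi)=0$. By (C2) and (C3) these are regular. They satisfy $\omega^*_{k+1}|_{\cF_k^*}=m_k^*\omega_k^*$, and $m_k^*$ is a monomial for $k\geq1$. The form $\omega_n^*$ takes a unit value on $t^{-\mu}\delta_0$, where $\delta_0$ is as in \eqref{eq:projection}. The resulting projection onto $\ker\omega_n^*$ sends $t^{-a}\delta$ to $t^{-a}\pi(\delta)$. Hence $\ker\omega_n^*=\cW^*$.

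So the $\cF^*$ form a webbed flag on $B$, and the $m_k^*$ define new divisors $D_k$. These data are $\GG_m$-invariant and descend from $B_+$ to $X'$. Let $\Sigma^*$ be the associated system on $B$.

\subsection{The invariant drops}
We compare the two constructions step by step. To do so, let $\Sigma$ be any marked system at $p$, with optimal center $J$. Form $B$ using a common denominator $N$ of all the numbers in the construction. Let $o\in B$ be the point of the vertex over $p$ with $s=0$. A system $\Sigma^*$ near $o$ \emph{dominates} $\Sigma$ if:
\begin{itemize}
\item it has the same ceiling and length of flag, and $\cF_k^*\supset\cF_{k,B}$;
\item its marked ideals are pairs $(I^*,b)$ with $I^*\supset t^bI$, one for each $(I,b)$;
\item its strings correspond to those of $\Sigma$, with the same lengths, types, marks and $\lambda_0$, and satisfy \eqref{eq:stringtransform}, with no condition on $m_0^*$ for tied strings.
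\end{itemize}

\begin{lemma}[Comparison at the vertex]\label{lem:dominate}
If $\Sigma^*$ dominates $\Sigma$, then $\inv_o(\Sigma^*)\le\inv_p(\Sigma)$. If equality holds, the support of $J(\Sigma^*)$ near $o$ is the vertex.
\end{lemma}

\begin{proof}
We may assume $o\in S(\Sigma^*)$, and argue by induction. Stars refer to the construction for $\Sigma^*$.

\emph{Case I.} We have $t^{-w}\cG\subset\cG^*$. Hence $\omega_1^*(\cG^*)\supset t^{\lambda-w}\omega_1(\cG)$ for tied strings, and
\[
(\cG^*)^kI^*\supset t^{b-kw}\cG^kI\qquad\text{for }(I,b)\in R\text{ and }kw\le b .
\]
Either $w$ is a stop of both systems, or $\cG^{b/w}I=\cO$ for some $(I,b)\in R$. In both cases $w^*\ge w$.

Suppose $w^*=w$. Then $x_i'=t^wx_i\in P^*$ and $t^{-w}\partial_i\in\cG^*$ are dual, so $\tau^*\ge\tau$.

Suppose also $\tau^*=\tau$, and use these elements for $\Sigma^*$. Then $H^*=V(x')$ is the cobordism of $J_H$, with the same vertex as $B$. By \eqref{eq:filtration}, every element of $\cF_{k,H}^{(a)}$ lifts to an element of $\cF_k^{(a)}$ killing the $x_i$. So $\cF^*_{k,H^*}$ contains the transform of $\cF_{k,H}$, and the restricted forms satisfy \eqref{eq:stringtransform}.

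Consider a string that remains loose in $\Sigma_H$, so that $\lambda_1<w$. If $\lambda_1=\mu(\omega_{1,H})$, then $\omega^*_{1,H^*}$ takes a unit value. Otherwise $\lambda_1=\kappa<1$. Then $m_0$ is a unit and $\lambda_1=\lambda_0$, so $m_0^*=m_0$ and $\kappa^*=\kappa<w$. In both cases the string remains loose for $\Sigma^*$. Thus $\epsilon^*\le\epsilon$. If equality holds, $\Sigma^*_{H^*}$ dominates $\Sigma_H$, and induction applies.

\emph{Case II.} The first entry of $\inv_o(\Sigma^*)$ is at most $\infty$; suppose it equals $\infty$. If $c=1$, both centers are trivial and $B=X\times\AA^1$ is its own vertex. If $c\ge2$, then $J$ is $\cG$-invariant, so $\cG\subset\cG^*$. Hence $(\Sigma^*)^\flat$ dominates $\Sigma^\flat$, and induction applies.
\end{proof}

\begin{theorem}[The invariant drops]\label{thm:drop}
In the setting of Sections \ref{ssec:global} and \ref{ssec:transforms}, the invariant at every point of $X'$ is less than its maximum on $X$.
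\end{theorem}

\begin{proof}
By Proposition \ref{prop:wo} we may compute at a point $q\in B_+$, lying over $p\in X$. If $s(q)\ne0$, then $p\notin V(J)$. Near $q$ the data are pulled back from $X$, so the invariant equals $\inv_p$, which is not maximal.

If $s(q)=0$, then $p\in V(J)$, and the closure of the $\GG_m$-orbit of $q$ contains $o$. The invariant is constant on this orbit, and the orbit avoids the vertex. The system $\Sigma^*$ dominates $\Sigma$. By Lemma \ref{lem:dominate} and Proposition \ref{prop:usc}, all points near $o$ outside the vertex have invariant less than $\inv_p(\Sigma)$.
\end{proof}

Domination only asks for inclusions of ideals and of foliations. So the theorem also holds for the strict transform of $\cI$, and for the strict transforms of the foliations when there are no strings.

\section{Main results}\label{sec:final}

\subsection{Principalization}
\begin{proof}[Proof of Theorem \ref{thm:main}]
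Blow up the center of Section \ref{ssec:global}, transform the data as in Section \ref{ssec:transforms}, and repeat. In the analytic case, take the maximum over the compact preimage of $\overline{X_0}$, and shrink $X$ around $\overline{X_0}$ at each step. By Theorem \ref{thm:drop} and Proposition \ref{prop:wo} the process stops. The controlled transform of $\cI$ is then the unit ideal, which gives (1).

Part (2) is Lemma \ref{lem:aligned}. Part (3) follows from (F1), and from \eqref{eq:controlled} for local freeness. Proposition \ref{prop:wo} gives functoriality, equivariance under automorphisms, and the gluing in (6).

Let $\delta$ be a logarithmic derivation that preserves $\cI$ and normalizes each member. Then $\exp(z\delta)$ multiplies each $\omega_k$ and $m_k$ by a unit. By Lemma \ref{lem:sym}, $\delta$ preserves $J$. It therefore lifts to $X'$, where it preserves the transformed data. This completes (4). Part (5) follows by taking $\delta\in\cF$, since by \eqref{eq:controlled} the lifts of these derivations generate the transform of $\cF$.
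\end{proof}

\subsection{Embedded resolution and webs}
\begin{proof}[Proof of Theorem \ref{thm:embedded}]
(1) Run the procedure with strict transforms of $\cI_Y$, and stop just before a center $J$ contains the strict transform $Y_i$. This happens because the procedure terminates. Since $\cI_{Y_i}\subset J^1$, we have $V(J)=Y_i$, and all weights are at least $1$, hence equal to $1$. So $Y_i$ is smooth, and it is aligned with all members by Lemma \ref{lem:aligned}.

(2) Let $Y$ be smooth and aligned with all members at $p$. Let $J_Y$ be the center $Y$ with all weights $1$. We check that it is compatible. By hypothesis $\omega_k=0$ for $k<n$, so only (C2) for $\omega_n$ is in question, and only if $\mu(\omega_n)=1$. In that case the map from $\cW$ to the normal bundle of $Y$ has smaller rank at $p$ than the map from $\cF_n$. By alignment, both ranks are constant along $Y$ near $p$. So $\omega_n(\cF_n^{(0)})$ vanishes along $Y$, as required.

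The optimal center $J$ contains $\cI_Y$ in $J^1$ and has weights at most $1$. By Lemma \ref{lem:split} and \eqref{eq:additive}, $\bw(J,\cF_k)\supset\bw(J_Y,\cF_k)$ for every foliation $\cF_k$ of the system. So $J=J_Y$. By Proposition \ref{prop:usc}, the invariant at $p$ is the generic one on $Y$. Hence $p$ is not blown up before $Y$ itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:webs}]
We may take the $B_k$ smooth and projective. Let $Z$ be the product of $X$, all the $B_k$, and one copy of $\mathbb P^1$ for each function $f_i$ in each $\eta_j$. Give $Z$ the boundary defined by the points $0$ and $\infty$ of these lines.

The logarithmic relative tangent sheaves of the projections $Z\to B_k\times\dots\times B_e$ form a flag. Each $\eta_j$ is the pullback of a nowhere vanishing closed logarithmic form $\sum\beta_i\,dz_i/z_i$ on $Z$. The kernels of these forms complete the flag to a webbed flag whose members are all logarithmically smooth.

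Apply Theorem \ref{thm:embedded} to the closure of the graph of $X$ in $Z$, and let $X'$ be its final strict transform. It is proper and birational over $X$, and is not contained in the boundary. By (F1) and (F2), all members restrict to logarithmically smooth foliations on $X'$. These are saturated and agree generically with the given foliations, so they are equal to them.
\end{proof}

\subsection{The obstruction}
\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
The foliation $\cL$ is tangent to $Y$, and $\partial_z-u^3\partial_v\in\cF$ is transverse to $Y$ where $u\neq0$. This proves the first assertion. On $Y\cap\{u\ne0\}$ the two restricted foliations are generated by
\[
\delta_1=u\partial_u-(u^{-2}y+3z)\partial_z,\qquad\delta_2=u\partial_u+uz\,\partial_y .
\]
The $u$-axis $\Gamma$ is a common leaf. Suppose that no center contains its strict transform. By (F1) and (F2), the restricted foliations extend to subbundles $\cG_1,\cG_2\subset\cD^{\log}_{Y'}$ on the final strict transform $Y'$.

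By properness, for some $e$ the arc $\Spec A\to\Gamma$, where $A=K[[u^{1/e}]]$, lifts to a map $\gamma$ into a chart of $Y'$. Its generic point avoids the boundary. The derivation $u\partial_u$ of $A$ defines a section of $\gamma^*\cD_{Y'}^{\log}$. This section lies generically in each subbundle $\gamma^*\cG_j$, hence it lies in both.

The annihilators $\gamma^*\cG_1^\perp$ and $\gamma^*\cG_2^\perp$ are saturated in $\gamma^*\Omega^1_{Y'}(\log E')$. They have the same generic fiber, spanned by $dy$ and $dz$. So they are the same $A$-lattice $M$.

Lie derivation is a partial connection along $\cG_j$ on $\cG_j^\perp$, the Bott connection. It induces an operator $\nabla_j$ on $M$ satisfying the Leibniz rule for $u\partial_u$. Thus $\nabla_2-\nabla_1$ is an $A$-linear endomorphism of $M$, and its determinant lies in $A$. However, the formulas for $\delta_1$ and $\delta_2$ give
\[
(\nabla_2-\nabla_1)\,dy=u\,dz,\qquad(\nabla_2-\nabla_1)\,dz=u^{-2}dy+3\,dz .
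\]
The determinant is $-u^{-1}\notin A$, a contradiction.
\end{proof}

\end{document}
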